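\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\BB{\mathcal{B}}\def\HH{\mathcal{H}}\def\KK{\mathcal{K}}\def\QQ{\mathcal{Q}}\def\TT{\mathcal{T}}
\def\Go{G^{(0)}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

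\begin{document}

\title[Cartan subalgebras in extensions over three-manifolds]{Cartan subalgebras in Brown--Douglas--Fillmore extensions over three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for Cartan subalgebras in unital essential extensions of $C(M)$ by the compact operators, where $M$ is a closed oriented $3$-manifold and the extension has nonzero degree. We prove that a Cartan subalgebra exists if and only if $M$ is a lens space, or $M$ has a torus fibration over the circle whose Fredholm index is zero. In all other cases the extension is not the reduced $C^*$-algebra of any twisted Hausdorff \'etale groupoid. We deduce that the $C^*$-algebra of pseudodifferential operators of order zero on a closed surface has a Cartan subalgebra exactly when the Euler characteristic is nonnegative. We also show that, in every odd dimension, positive simplicial volume rules out Cartan subalgebras in extensions of nonzero degree.
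\end{abstract}

\maketitle

\section{Introduction}

Cartan subalgebras connect $C^*$-algebras with topological dynamics. By the theorems of Kumjian in \cite{Kumjian} and Renault in \cite{Renault}, a separable $C^*$-algebra with a Cartan subalgebra is the reduced $C^*$-algebra of a twisted \'etale groupoid. The problem of deciding which $C^*$-algebras have Cartan subalgebras was taken up by Li and Renault in \cite{LR}, and Li proved in \cite{Li} that every classifiable simple $C^*$-algebra has one. For type~I algebras the problem involves topology. There are subhomogeneous algebras without Cartan subalgebras \cite{LR}, and complete descriptions are available only for special classes, such as the dimension drop algebras treated by Barlak and Raum in \cite{BR}.

Among the oldest type~I algebras are the extensions of $C(X)$ by the compact operators, which Brown, Douglas, and Fillmore classified in \cite{BDF}. They include the basic algebras of index theory: the algebra $\Psi(F)$ of pseudodifferential operators of order zero on a closed manifold $F$, and the Toeplitz algebra of a strongly pseudoconvex domain. Groupoid models have long been known for Wiener--Hopf and Toeplitz algebras with large abelian symmetry groups, through the work of Muhly and Renault in \cite{MR} and of Curto and Muhly in \cite{CM}. Recently, Kopsacheilis and Sibbel studied extensions of $C(\T)$ in \cite{KS}. All of these have Cartan subalgebras, and they classified the Cartan subalgebras when the index is nonzero. Their arguments rest on a description of the open images of the circle, and so are special to dimension one.

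In this paper, we settle the existence problem in dimension three, for extensions whose $K$-homology class has nonzero degree. This condition is the analogue of nonzero index, and it holds for the pseudodifferential and Toeplitz extensions. Our main result says that such an extension over a closed oriented $3$-manifold $M$ has a Cartan subalgebra if and only if either $M$ is a lens space, or there is a torus fibration $M\to\T$ of Fredholm index zero. It follows that, for a closed surface $F$, the algebra $\Psi(F)$ has a Cartan subalgebra if and only if $\chi(F)\ge0$. The same surfaces appear in Kozlov's theorem on analytically integrable geodesic flows \cite{Kozlov}, although we assume no smoothness of the subalgebra. Our obstructions apply to all twisted Hausdorff \'etale groupoids, so for $\chi(F)<0$ the algebra $\Psi(F)$ is also a separable algebra of the kind sought in \cite[Section~6, Question~(5)]{BGP}. We do not treat extensions of degree zero.

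As in \cite{KS}, a groupoid model for an extension consists of one discrete orbit together with a twisted bundle of abelian groups at infinity. The new ingredient is a comparison of these two parts. We show that the rank of the groups at infinity bounds the asymptotic dimension of the orbit. After enlarging the symbol algebra by the Higson functions on the orbit, we find that the Fredholm index vanishes in cohomological degrees above twice that rank. This holds over every compact metrisable space. Over a $3$-manifold it forces the bundle to have rank at least two somewhere, and then $M$ is swept out by tori.

\S\ref{sec: background} contains the background that we need. In \S\ref{sec: models} we describe the groupoid models of an extension and state the main theorem. In \S\ref{sec: index} we prove the bound on the index, and apply it to manifolds of positive simplicial volume. In \S\ref{sec: lattices} we construct Cartan subalgebras from lattice points in planar sectors, and in \S\ref{sec: proof} we complete the proof.

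\section{Background} \label{sec: background}

In this section we record the results on groupoids, extensions, and dimension that we use. Cohomology of compact spaces is \v{C}ech cohomology, and closed manifolds are assumed to be connected.

\subsection{Twisted groupoid $C^*$-algebras and Cartan subalgebras}

A \emph{Cartan subalgebra} of a unital $C^*$-algebra $E$ is a maximal abelian subalgebra $D$ that is the range of a faithful conditional expectation, and whose normalisers $\{w\in E: wDw^*\cup w^*Dw\subseteq D\}$ generate $E$. A \emph{model} for $E$ is a locally compact Hausdorff \'etale groupoid $G$ with a twist $\Sigma$ and an isomorphism $E\cong C_r^*(G,\Sigma)$. A separable $C^*$-algebra with a Cartan subalgebra has a model \cite[Theorem~5.9]{Renault}.

We regard $C_c(G,\Sigma)$ as the compactly supported sections of the line bundle associated to $\Sigma$, and we also write $\Sigma$ for its restrictions to subgroupoids. We use the following standard facts (see \cite{Renault,Sims}). The sections supported in open bisections span $C_c(G,\Sigma)$. The reduced norm dominates the supremum norm, and the two agree on such sections. Restriction to $\Go$ gives a faithful conditional expectation $\Phi$ onto $C_0(\Go)$. An open subgroupoid $G'$ gives an inclusion $C_r^*(G',\Sigma)\subseteq C_r^*(G,\Sigma)$, and a closed invariant set $Y\subseteq\Go$ gives a surjection onto $C_r^*(G|_Y,\Sigma)$.

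If $C_r^*(G,\Sigma)$ is unital, then $\Go$ is compact. If it is separable, then $G$ is second-countable, because the sets $\{\gamma:|a(\gamma)|>1/2\}$ form a basis as $a$ ranges over a countable dense subset of $C_c(G,\Sigma)$.

\subsection{Extensions and their degrees} \label{subsec: ext}

Let $\HH$ be a separable infinite-dimensional Hilbert space, with compact operators $\KK$ and Calkin algebra $\QQ$. An \emph{extension over} a compact metrisable space $X$ is a unital $C^*$-algebra $\KK\subseteq E\subseteq B(\HH)$ with an isomorphism $E/\KK\cong C(X)$. We write $\sigma\colon E\to C(X)$ for the symbol map. Equivalently, an extension is a unital injective homomorphism $C(X)\to\QQ$.

For any compact Hausdorff space $X$, a unital homomorphism $C(X)\to\QQ$ induces the Fredholm index $\ind\colon K^1(X)\to\Z$. Through the Chern character we also view this as a linear functional
\[
\ind\colon H^{\mathrm{odd}}(X;\R)\to\R .
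\]
If $X=M$ is a closed oriented manifold of odd dimension, then the \emph{degree} is the value of this functional on the orientation class. When $\dim M=3$, the degree is, up to a universal sign, the index of a degree-one map $M\to S^3=SU(2)$.

We need the following facts; see \cite{BDF,HR} for (E1) and (E2), and \cite{AS,BdM} for (E3).
\begin{enumerate}[label=(E\arabic*)]
\item Each unital homomorphism $\tau\colon C(X)\to\QQ$ has a class $[\tau]$ in an abelian group $\Ext(X)$, and classes add under direct sums. Two extensions with the same class are unitarily equivalent.
\item On finite complexes, $\Ext$ is odd $K$-homology. Pushing the Toeplitz extension forward along loops gives a natural homomorphism $\lambda\colon H_1(X;\Z)\to\Ext(X)$, which is surjective if $\dim X\le2$. The index of $f\colon X\to\T$ in $\lambda(a)$ is $-f_*(a)$. A class in $\Ext(\T^2)\cong\Z^2$ is determined by the indices of the two coordinate functions.
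\item For a closed surface $F$, the norm closure $\Psi(F)$ of the classical pseudodifferential operators of order zero on $L^2(F)$ is an extension of degree $\pm1$ over the cosphere bundle $S^*F$. For a smoothly bounded, relatively compact, strongly pseudoconvex domain $\Omega$ in a Stein surface, the Toeplitz algebra $\TT(\Omega)$ is an extension of degree $\pm1$ over $\partial\Omega$.
\end{enumerate}
The complement of an open ball in a closed oriented $3$-manifold $M$ is homotopy equivalent to a $2$-complex. So (E2) and the exact sequence of this pair give
\begin{equation} \label{eq: degree zero}
\ker\big(\deg\colon\Ext(M)\to\Z\big)=\lambda(H_1(M;\Z)).
\end{equation}

\subsection{Covering dimension and asymptotic dimension}

The \emph{rank} of an abelian group means its torsion-free rank. If $\Gamma$ is a countable abelian group, then $\dim\widehat\Gamma=\rank\Gamma$, and the identity component of $\widehat\Gamma$ is the annihilator of the torsion subgroup \cite[Chapter~8]{HM}. A closed subset of a $3$-manifold has dimension three if and only if it has interior points, and a closed subset of dimension at most one separates no connected open set \cite[Chapter~IV]{HW}.

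Let $(N,d)$ be a metric space with finite balls. We write $\asdim N\le\rho$ if, for each $j$, we can colour $N$ with $\rho+1$ colours so that the monochromatic components of the graph with edges $\{(m,n):d(m,n)\le j\}$ have uniformly bounded diameter. A bounded function $\varphi$ on $N$ is a \emph{Higson function} if, for each $j$, we have $\sup\{|\varphi(m)-\varphi(n)|:d(m,n)\le j\}\to0$ as $n\to\infty$. The \emph{Higson corona} $\nu N$ is the spectrum of the algebra of Higson functions modulo $c_0(N)$. Dranishnikov, Keesling, and Uspenskij proved in \cite{DKU} that
\begin{equation} \label{eq: DKU}
\dim\nu N\le\asdim N.
\end{equation}

\section{Groupoid models for extensions} \label{sec: models}

In this section we show that a model for an extension over $X$ decomposes $X$ into compact abelian groups. We then state our main theorem and its consequences for the algebras in (E3).

\subsection{The discrete orbit and the bundle at infinity}

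For Cartan subalgebras of extensions over the circle, the following decomposition is due to Kopsacheilis and Sibbel \cite{KS}. We give a proof that applies to all models.

\begin{prop} \label{prop: structure}
Suppose that $E$ is an extension over $X$, and $(G,\Sigma)$ is a model for $E$. Let $N$ be the set of isolated points of $\Go$, and define $Y\coloneqq\Go\setminus N$ and $H\coloneqq G|_Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $N$ is a single orbit. The projections $1_n$, for $n\in N$, have finite rank and sum strongly to $1$, and $\KK$ is the closure of $C_c(G|_N,\Sigma)$.
\item The groupoid $H$ is a bundle of groups $H_y$, and the central extension $\Sigma_y$ of $H_y$ by $\T$ is abelian for each $y\in Y$.
\item There is a continuous surjection $\pi\colon X\to Y$ whose fibre $X_y$ is the space of characters of $\Sigma_y$ that are the identity on $\T$. In particular, $X_y$ is a translate of $\widehat{H_y}$. The algebra $C(X)$ is the closed span of the functions
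\begin{equation} \label{eq: generators}
x\mapsto\varphi(\pi(x))\,x\big(\varsigma(\pi(x))\big),
\end{equation}
where $V\subseteq Y$ is open, $\varphi\in C_c(V)$, and $\varsigma\colon V\to\Sigma$ is continuous with $\varsigma(y)\in\Sigma_y$ for all $y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $e$ be the projection onto a unit vector $\xi$, and let $\mu$ be the spectral measure of $\xi$ on $\Go$. Since $\Phi$ is faithful, there is $\varepsilon>0$ such that the open set $V\coloneqq\{\Phi(e)>\varepsilon\}$ is nonempty. If $n\in V$, and $\varphi\in C(\Go,[0,1])$ satisfies $\varphi(n)=1$, then
\[
\varepsilon<\Phi(\varphi e\varphi)(n)\le\|\varphi\xi\|^2=\textstyle\int\varphi^2\,d\mu.
\]
Hence $\mu(\{n\})\ge\varepsilon$. So $V$ is finite, and its points are isolated. Fix $n\in V$. The map $a\mapsto\Phi(a)(n)$ is a faithful bounded trace on $1_nE1_n$, and this corner contains $\KK(1_n\HH)$. Hence $1_n$ has finite rank, and it generates the ideal $\KK$. This ideal is also the closure of $C_c(G|_O,\Sigma)$, where $O$ is the orbit of $n$, because $G|_O$ is open, discrete, and transitive. So the projections $1_m$ with $m\in O$ have finite rank and sum to $1$, and therefore $O=N$.

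For (b), note that $C_r^*(H,\Sigma)$ is a quotient of $E/\KK$, and so is commutative. A section supported near an arrow $h$ with $r(h)\ne s(h)$, and nonzero at $h$, does not commute with $C(Y)$. So $H$ is a group bundle. Each $C_r^*(H_y,\Sigma)$ is then a further quotient, and hence $\Sigma_y$ is abelian.

For (c), let $x\in X$, viewed as a character of $E$ that vanishes on $\KK$. On $C(\Go)$ it is evaluation at a point $y=\pi(x)$ of $Y$, and $\pi$ is continuous. If $a$ is supported in a bisection and vanishes on $H_y$, then $|x(a)|^2=(a^*a)(y)=0$. By a partition of unity, $x|_{C_c(G,\Sigma)}$ factors through the twisted group algebra of $H_y$, and so $x$ is given by a character of $\Sigma_y$ that is the identity on $\T$. Conversely, such characters exist because $\T$ is divisible, and each extends to $C_r^*(H_y,\Sigma)$ because $H_y$ is amenable. So each defines a point of $X$. The symbols of sections supported in bisections over which $\Sigma$ is trivial are the functions \eqref{eq: generators}, and these sections span $C_c(G,\Sigma)$.
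\end{proof}

\begin{notation}
We keep the notation $N$, $Y$, $H$, $\pi$, and $X_y$ for any model. The \emph{rank} of the model is $\sup\{\rank H_y:y\in Y\}$.
\end{notation}

\subsection{The main theorem}

By a \emph{lens space} we mean a closed orientable $3$-manifold obtained by gluing two solid tori along their boundaries, so that $S^3$ and $S^1\times S^2$ are included. A \emph{torus fibration} is a locally trivial bundle $f\colon M\to\T$ with fibre $\T^2$. Such an $f$ is a unitary in $C(M)$, and so it has a Fredholm index in each extension over $M$. The proof of the following theorem occupies the remaining sections.

\begin{thm} \label{thm: main}
Suppose that $M$ is a closed oriented $3$-manifold, and $E$ is an extension over $M$ of nonzero degree. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ has a Cartan subalgebra;
\item $E\cong C_r^*(G,\Sigma)$ for a twist $\Sigma$ over a locally compact Hausdorff \'etale groupoid $G$;
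\item $M$ is a lens space, or there is a torus fibration $f\colon M\to\T$ with $\ind(f)=0$.
\end{enumerate}
\end{thm}

\begin{cor} \leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a closed surface $F$, the algebra $\Psi(F)$ has a Cartan subalgebra if and only if $\chi(F)\ge0$.
\item If $\Omega$ is as in \textup{(E3)} and $H^1(\partial\Omega;\Z)=0$, then $\TT(\Omega)$ has a Cartan subalgebra if and only if $\partial\Omega$ is a lens space.
\end{enumerate}
\end{cor}

\begin{proof}
The manifold $S^*F$ is orientable whether or not $F$ is. If $\chi(F)>0$, then it is $L(2,1)$ or $L(4,1)$. If $\chi(F)=0$, then $F$ is a circle bundle over $\T$, and the composite $S^*F\to F\to\T$ is a torus fibration. This map is the symbol of a unitary multiplication operator, so it has index zero. If $\chi(F)<0$, then $\pi_1(S^*F)$ surjects onto the nonsolvable group $\pi_1(F)$, whereas lens spaces and torus bundles have solvable fundamental groups. This gives (i). Part (ii) holds because a torus fibration represents a nonzero class in $H^1$.
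\end{proof}

\section{Isotropy and the Fredholm index} \label{sec: index}

In this section we prove that the rank of a model limits the cohomological degrees in which the index can be nonzero.

\begin{prop} \label{prop: rank}
Suppose that $E$ is an extension over a compact metrisable space $X$, and that $E$ has a model of rank at most $\rho<\infty$. Then $\ind$ vanishes on $H^k(X;\R)$ for every odd $k>2\rho$.
\end{prop}

The proof requires two lemmas about the discrete orbit. Fix a model $(G,\Sigma)$ of rank at most $\rho$. Choose compact sets $\Go\subseteq C_1\subseteq C_2\subseteq\cdots$ whose interiors cover $G$, with $C_j^{-1}=C_j$ and $C_jC_j\subseteq C_{j+1}$. For distinct $m,n\in N$, let $d(m,n)$ be the least $j$ for which $C_j$ contains an arrow from $n$ to $m$. Then $d$ is a metric on $N$ with finite balls.

\begin{lemma} \label{lem: growth}
Fix $j$, and write $C\coloneqq C_j$. There is $c>0$ such that, for each $L\ge1$, we have $|C^L\cap s^{-1}(n)|\le cL^\rho$ for all but finitely many $n\in N$.
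\end{lemma}

\begin{proof}
Let $K\subseteq G$ be compact, let $u\in\Go$, and choose an open bisection through each of the finitely many points of $K\cap s^{-1}(u)$. The part of $K$ outside these bisections is compact, and its source does not contain $u$. So the bisections cover $K\cap s^{-1}(u')$ for all $u'$ near $u$. In particular, $u\mapsto|K\cap s^{-1}(u)|$ is upper semicontinuous.

Fix $y_0\in Y$, and extend the points of $C\cap H_{y_0}$ to local sections $h_1,\dotsc,h_m$ of $H$. The abelian group $\Gamma$ generated by the $h_i(y_0)$ is finitely presented. Since $\Go$ is open, its defining relations hold among the $h_i(y)$ for all $y$ near $y_0$. For such $y$, the set $C^L\cap s^{-1}(y)=(C\cap H_y)^L$ therefore lies in an image of the ball of radius $L$ in $\Gamma$. This ball has $O(L^\rho)$ elements. Since $Y$ is compact, there is $c$ with $|C^L\cap s^{-1}(y)|\le cL^\rho$ for all $y\in Y$ and $L\ge1$. For fixed $L$, the set of units at which this inequality fails is closed and contained in the discrete set $N$, and hence is finite.
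\end{proof}

The next proof is Papasoglu's minimal separator argument from \cite{Papasoglu}, carried out at a single scale.

\begin{lemma} \label{lem: asdim}
We have $\asdim N\le\rho$.
\end{lemma}

\begin{proof}
Fix $j$, and join $m,n\in N$ by an edge when $d(m,n)\le j$. In this proof, balls $B(n,t)$, spheres $\partial B(n,t)$, and diameters refer to the path metric of this graph. Take $c$ from Lemma~\ref{lem: growth}, choose an integer $\ell>c(\rho+1)^\rho$, and define $L\coloneqq(\rho+1)\ell$. The set $N'\coloneqq\{n:|B(n,L)|\le cL^\rho\}$ is cofinite.

Let $S_0\subseteq N'$ be finite. Given $S_i$, let $S_{i+1}$ be a subset of $S_i$ of least cardinality such that every component of $S_i\setminus S_{i+1}$ has diameter at most $2L$. We claim that
\begin{equation} \label{eq: separators}
|S_i\cap B(n,L-i\ell)|\le cL^\rho\ell^{-i}\quad\text{for } n\in N'\text{ and }0\le i\le\rho+1.
\end{equation}
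This is clear for $i=0$. Suppose that it holds for some $i\le\rho$. Then there is an integer $t$ with $L-(i+1)\ell<t\le L-i\ell$ and $|S_i\cap\partial B(n,t)|\le cL^\rho\ell^{-i-1}$. Define
\[
S'\coloneqq\big(S_{i+1}\setminus B(n,t-1)\big)\cup\big(S_i\cap\partial B(n,t)\big).
\]
Each component of $S_i\setminus S'$ lies either in $B(n,t-1)$ or in a component of $S_i\setminus S_{i+1}$. So $|S'|\ge|S_{i+1}|$ by minimality. Hence $|S_{i+1}\cap B(n,t-1)|\le|S_i\cap\partial B(n,t)|$, and the claim follows.

For $i=\rho+1$, the right-hand side of \eqref{eq: separators} is less than $1$, and so $S_{\rho+1}=\emptyset$. The sets $S_i\setminus S_{i+1}$ thus colour $S_0$ with $\rho+1$ colours, with monochromatic components of diameter at most $2L$. By compactness of $\{0,\dotsc,\rho\}^{N'}$, there is such a colouring of $N'$. Colouring the finite set $N\setminus N'$ arbitrarily alters only finitely many components, and they remain finite. A bound on diameters in the graph gives a bound for $d$.
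\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: rank}]
Let $\ell^\infty(N)$ act diagonally on $\HH=\bigoplus_n1_n\HH$, so that $c_0(N)$ acts by compact operators. Suppose that $\varphi$ is a Higson function, and that $a\in C_c(G,\Sigma)$ is supported in a bisection. Then $\varphi a-a\varphi=a\psi$, where $\psi(s(\gamma))\coloneqq\varphi(r(\gamma))-\varphi(s(\gamma))$ for $\gamma\in\supp(a)\cap G|_N$, and $\psi$ is zero elsewhere. Since $\supp(a)$ lies in some $C_j$, we have $\psi\in c_0(N)$. We therefore have commuting unital homomorphisms $C(X)\to\QQ$ and $C(\nu N)\to\QQ$.

If $\gamma_i\in C_j$ and $s(\gamma_i)\to\infty$ in $N$, then every accumulation point of $(\gamma_i)$ lies in $H$, where $r=s$. So each element of $C(\Go)$ restricts to a Higson function, and we obtain a continuous map $\kappa\colon\nu N\to Y$. The two homomorphisms agree on $C(Y)$, and hence they combine to give a homomorphism $C(\widetilde X)\to\QQ$, where
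\[
\widetilde X\coloneqq\{(x,z)\in X\times\nu N:\pi(x)=\kappa(z)\}.
\]
It follows that $\ind$ factors through the pullback $H^k(X;\R)\to H^k(\widetilde X;\R)$.

By Lemma~\ref{lem: asdim} and \eqref{eq: DKU} we have $\dim\nu N\le\rho$, so the cohomology of every sheaf on $\nu N$ vanishes above degree $\rho$ \cite[II.5]{Godement}. Each fibre of $\widetilde X\to\nu N$ is some $X_y$, and so has dimension at most $\rho$. Hence the direct images of the constant sheaf under this map vanish above degree $\rho$. The Leray spectral sequence now gives $H^k(\widetilde X;\R)=0$ for $k>2\rho$.
\end{proof}

\begin{remarks} \leavevmode
\begin{enumerate}[label=(\roman*)]
\item The bound is sharp. The algebra $\Psi(\T^\rho)$ is the crossed product for the action of $\Z^\rho$ on its radial compactification, and its index is nonzero in degree $2\rho-1$.
\item For $X=\T$ and nonzero index, Proposition~\ref{prop: rank} gives a fibre $X_y$ of positive dimension. This fibre must be the whole circle, so $Y$ is a point. We thus recover \cite[Theorem~B]{KS}.
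\end{enumerate}
\end{remarks}

\begin{cor} \label{cor: components}
Suppose that $E$ is an extension over $X$ with a model of any rank. There is a continuous surjection $q$ of $X$ onto a compact metrisable space $X'$ whose fibres are the components of the sets $X_y$, and $\ind$ vanishes on $q^*H^{\mathrm{odd}}(X';\R)$.
\end{cor}

\begin{proof}
The set $H^{\mathrm{tor}}$ of torsion elements is open in $H$, so $G'\coloneqq G|_N\cup H^{\mathrm{tor}}$ is an open subgroupoid of $G$. The subalgebra $E'\coloneqq C_r^*(G',\Sigma)$ of $E$ contains $\KK$. Write $\sigma(E')=C(X')$, and let $q\colon X\to X'$ be dual to the inclusion. Two points have the same image under $q$ exactly when they lie in the same $X_y$ and their quotient annihilates the torsion subgroup of $H_y$; that is, when they lie in the same component of $X_y$. The extension $E'$ has a model of rank zero, and so Proposition~\ref{prop: rank} shows that its index vanishes identically.
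\end{proof}

Corollary~\ref{cor: components} already gives an obstruction in all odd dimensions. The proof is a version of the amenable covering argument of Gromov \cite{Gromov} and Ivanov \cite{Ivanov}. We do not use this result in the proof of Theorem~\ref{thm: main}.

\begin{cor} \label{cor: volume}
Let $M$ be a closed oriented manifold of odd dimension with positive simplicial volume; for instance, a hyperbolic manifold. Then no extension over $M$ of nonzero degree has a model.
\end{cor}

\begin{proof}
Suppose that an extension over $M$ has a model, and let $q\colon M\to X'$ be as in Corollary~\ref{cor: components}. It suffices to show that the orientation class lies in the image of $q^*$.

Write $\Gamma\coloneqq\pi_1(M)$, and let $\BB^k$ be the local system on $M$ given by the $\Gamma$-module $\ell^\infty(\Gamma^{k+1},\R)$. With the homogeneous coboundary, $\BB^\bullet$ is a resolution of the constant sheaf $\R$. We claim that $q_*\BB^\bullet$ is a resolution of $\R$ on $X'$. The space $X'$ is locally connected, being a Hausdorff image of $M$. If $V\subseteq X'$ is open and connected, then so is $q^{-1}(V)$, and $q_*\BB^k(V)=\ell^\infty(\Gamma^{k+1},\R)^{\Gamma_V}$, where $\Gamma_V$ is the image of $\pi_1(q^{-1}(V))$ in $\Gamma$. Each fibre $S$ of $q$ is an inverse limit of tori. Since $M$ and the tori are absolute neighbourhood retracts, the inclusion into $M$ of $S$, and then of a neighbourhood of $S$, factors up to homotopy through a torus. So $\Gamma_V$ is abelian for small $V$. Averaging the first variable over $\Gamma_V$ with an invariant mean then contracts the augmented complex $\R\to q_*\BB^\bullet(V)$, which proves the claim.

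Positive simplicial volume means that the orientation class comes from a bounded $\Gamma$-invariant cocycle $b$ on $\Gamma$ \cite{Gromov}; that is, from a cocycle of global sections of $\BB^\bullet$. But $b$ is also a cocycle of global sections of $q_*\BB^\bullet$. It therefore defines a class in $H^*(X';\R)$ whose pullback is the orientation class.
\end{proof}

\section{Cartan subalgebras from lattices} \label{sec: lattices}

In this section we construct the Cartan subalgebras required for Theorem~\ref{thm: main}. We use two families of bundles $H$ of abelian groups, which we write additively.

\begin{notation} \label{not: bundles} \leavevmode
\begin{enumerate}[label=(\roman*)]
\item Given primitive vectors $v_0,v_1\in\Z^2$, let $Y\coloneqq[0,1]$, and let $H$ be the open subbundle of $Y\times\Z^2$ with fibres $\Z v_0$ at $0$, $\Z v_1$ at $1$, and $\Z^2$ elsewhere. Then $C^*(H)=C(M)$, where $M$ is obtained from $[0,1]\times\T^2$ by collapsing a family of parallel circles at each end. Every lens space arises in this way.
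\item Given $A\in SL_2(\Z)$, let $Y\coloneqq\R/\Z$, and let $H$ be the quotient of $\R\times\Z^2$ by $(t,v)\sim(t+1,Av)$. Then $C^*(H)=C(M)$ for a torus bundle $M\to Y$. Every torus fibration of an orientable $3$-manifold arises in this way.
\end{enumerate}
\end{notation}

The next definition extends the near symmetries used in \cite{KS} from a single group to a bundle.

\begin{definition}
Let $H$ be as in Notation~\ref{not: bundles}. Suppose that we have a countably infinite set $N$, a map $\eta\colon N\to Y$, and a point $h\cdot n\in N$ for each $n\in N$ and $h\in H_{\eta(n)}$. If $U$ is an open bisection containing an element $h$ over $\eta(n)$, we write $Un\coloneqq h\cdot n$. We call $N$ a \emph{lattice over $H$} if, for all open bisections $U,U'$ and all compact sets $K\subseteq s(U)\cap s(U')$,
\begin{enumerate}[label=(L\arabic*)]
\item the distance from $\eta(Un)$ to $\eta(n)$ tends to zero as $n\to\infty$ in $\eta^{-1}(K)$;
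\item $U(U'n)$ is defined and equal to $(U+U')n$ for all but finitely many $n\in\eta^{-1}(K)$; and
\item for all but finitely many $n\in\eta^{-1}(K)$, we have $Un=n$ if and only if the element of $U$ over $\eta(n)$ is zero.
\end{enumerate}
We say that $N$ is \emph{dense} if each cofinite subset of $N$ has dense image in $Y$.
\end{definition}

\begin{prop} \label{prop: lattice}
Suppose that $N$ is a lattice over $H$. For $g\in C_c(H)$, the formula
\[
\Op(g)\delta_n\coloneqq\sum_{h\in H_{\eta(n)}}g(h)\,\delta_{h\cdot n}
\]
defines a bounded operator on $\ell^2(N)$, and $\Op$ induces a unital homomorphism $\tau_N\colon C(M)\to\QQ$. If $N$ is dense, then $\tau_N$ is injective, and the corresponding extension $E_N$ has a Cartan subalgebra.
\end{prop}

\begin{proof}
The space $C_c(H)$ is spanned by the functions $\varphi1_U$, where $U$ is an open bisection and $\varphi\in C_c(s(U))$. We have $\Op(\varphi1_U)\delta_n=\varphi(\eta(n))\delta_{Un}$. By (L2) and (L3),
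\begin{equation} \label{eq: inverse}
(-U)(Un)=n\quad\text{for all but finitely many }n\in\eta^{-1}(\supp\varphi).
\end{equation}
So $\Op(\varphi1_U)$ is the sum of a finite-rank operator and a weighted partial permutation, and in particular it is bounded.

A matrix with boundedly many nonzero entries in each row and column is compact if its entries tend to zero. We have
\[
\Op(\varphi1_U)\Op(\varphi'1_{U'})\delta_n=\varphi(\eta(U'n))\,\varphi'(\eta(n))\,\delta_{U(U'n)}.
\]
By (L1), the coefficient differs from $(\varphi\varphi')(\eta(n))$ by an element of $c_0(N)$. By (L2), we have $U(U'n)=(U+U')n$ for all but finitely many $n$ with $(\varphi\varphi')(\eta(n))\ne0$. Hence the product equals $\Op(\varphi\varphi'1_{U+U'})$ modulo $\KK$. In the same way, (L1) and \eqref{eq: inverse}, applied to $U$ and $-U$, show that $\Op(\varphi1_U)^*=\Op(\overline\varphi1_{-U})$ modulo $\KK$. So $\Op$ induces a $*$-homomorphism $C_c(H)\to\QQ$. It is unital by (L3), and it extends to $C^*(H)=C(M)$.

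Let $\Delta\colon B(\ell^2(N))\to\ell^\infty(N)$ be the diagonal expectation. By (L3), the difference $\Delta(\Op(g))-\Phi(g)\circ\eta$ is finitely supported. By continuity,
\begin{equation} \label{eq: diagonal}
\Delta(a)-\Phi(g)\circ\eta\in c_0(N)\quad\text{whenever }g\in C(M)\text{ and }a+\KK=\tau_N(g).
\end{equation}
Now suppose that $N$ is dense. If $g\ge0$ and $\tau_N(g)=0$, then \eqref{eq: diagonal} gives $\Phi(g)=0$, and so $g=0$. Hence $\tau_N$ is injective. Define $D\coloneqq E_N\cap\ell^\infty(N)$. This algebra contains $c_0(N)$, so it is maximal abelian in $E_N$. It also contains $\varphi\circ\eta$ for $\varphi\in C(Y)$, so \eqref{eq: diagonal} shows that $\Delta$ restricts to a faithful conditional expectation of $E_N$ onto $D$. Every weighted partial permutation in $E_N$ normalises $D$, and these operators, which include the matrix units, span a dense subspace of $E_N$.
\end{proof}

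We need two kinds of lattices. The first is modelled on the moment cones of contact toric $3$-manifolds (see \cite{Lerman}), and the second is one of the near actions of $\Z^2$ studied by Cornulier in \cite{Cornulier}.

\begin{example} \label{eg: sectors}
We construct dense lattices $N_+$ and $N_-$ over $H$ of degrees $1$ and $-1$. We start with a continuous, strictly monotone angle function $\theta$, which may be chosen increasing or decreasing. In case (i) of Notation~\ref{not: bundles}, take $\theta\colon[0,1]\to\R$ so that the rays of angles $\theta(0)$ and $\theta(1)$ lie in $\R v_0$ and $\R v_1$, respectively. In case (ii), lift the action of $A$ on rays to an increasing homeomorphism $\widetilde A$ of $\R$. By adding a multiple of $2\pi$, we can make $\widetilde A-\operatorname{id}$ everywhere positive or everywhere negative. Then take a homeomorphism $\theta\colon\R\to\R$ with $\theta(t+1)=\widetilde A(\theta(t))$.

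Let $N$ be the set of pairs $(t,m)$ such that $m\in\Z^2\setminus\{0\}$ lies on the ray of angle $\theta(t)$. In case (ii) we identify $(t,m)$ with $(t+1,Am)$. Define $\eta(t,m)\coloneqq t$, and
\[
(t,v)\cdot(t,m)\coloneqq(t',m+v),
\]
where $\theta(t')$ is obtained by continuing the angle $\theta(t)$ along the segment from $m$ to $m+v$. If the segment meets the origin, or if there is no such $t'$, we leave $(t,m)$ fixed.

Using representatives with $t\in[0,1]$, we have $(t,m)\to\infty$ in $N$ exactly when $|m|\to\infty$, and a compact subset of $H$ involves only finitely many vectors $v$. So the change of angle tends to zero. In case (i), an element $(t,v)$ of a given compact subset of $H$ with $t$ close to an endpoint has $v$ parallel to the corresponding boundary ray, and so $t'$ exists for large $|m|$ there too. Conditions (L1)--(L3) follow, since $t'$ is then the unique point near $t$ with $(t',m+v)\in N$. The lattice is dense because rational directions are dense.

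To find the degree, first take $A=I$ and $\theta(t)=2\pi t$. Then $N=\Z^2\setminus\{0\}$, and the Fourier transform identifies $\tau_N$ with the extension $\Psi(\T^2)$, which has degree $\pm1$ by (E3). In general, let $J$ be a short open interval in $(0,1)$, and choose a degree-one map $u\colon M\to SU(2)$ that equals $1$ outside a compact subset of $J\times\T^2$. The index of $u$ depends only on the restriction of $\tau_N$ to $C_0(J\times\T^2)$. Under $\theta\times\operatorname{id}$, this is the restriction of the extension $\Psi(\T^2)$ to $C_0(\theta(J)\times\T^2)$. So $\tau_N$ has degree $\pm1$, and increasing and decreasing choices of $\theta$ give opposite signs.
\end{example}

\begin{example} \label{eg: dislocation}
Fix $y_0\in(0,1)$ and a basis $e_1,e_2$ of $H_{y_0}$, and let $\iota\colon\T^2\to M$ be the inclusion of the fibre over $y_0$. Let $N\coloneqq\Z^2\setminus\{(k,0):k<0\}$, with $\eta\equiv y_0$. Let $u_1$ move each point one step to the right, and let $u_2$ move each point to the next point of $N$ above it. Then $u_2$ is a bijection, $u_1$ is an injection that misses one point, and $u_1u_2=u_2u_1$ except at $(-1,-1)$. Define $(ke_1+le_2)\cdot n\coloneqq u_1^ku_2^l(n)$, leaving fixed the finitely many $n$ at which this is undefined. Then $N$ is a lattice over $H$. The homomorphism $\tau_N$ factors through $C(\T^2)$, and the characters $e_1$ and $e_2$ have indices $-1$ and $0$. By varying the basis and applying (E2), we see that every element of $\iota_*\Ext(\T^2)=\lambda(\iota_*H_1(\T^2;\Z))$ is a finite sum of classes of such lattices.
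\end{example}

\section{Proof of the main theorem} \label{sec: proof}

We first combine the two examples to prove the existence statement in Theorem~\ref{thm: main}.

\begin{proof}[Proof of Theorem~\ref{thm: main}, \textup{(c)}$\implies$\textup{(a)}]
Write $C(M)=C^*(H)$ as in Notation~\ref{not: bundles}, using the given fibration $f$ if $M$ is not a lens space. Let $N_0$ be a disjoint union of copies of $N_+$ or of $N_-$ with the same degree as $E$. This lattice is dense because the degree is nonzero. By \eqref{eq: degree zero}, we have $[E]-[\tau_{N_0}]=\lambda(a)$ for some $a\in H_1(M;\Z)$.

We claim that $a\in\iota_*H_1(\T^2;\Z)$. For a lens space, $\iota_*$ is surjective. For a torus fibration, $f$ lifts to a diagonal unitary in $E_{N_0}$, and so it has index zero in both $E$ and $E_{N_0}$. Hence $f_*(a)=0$, and the kernel of $f_*$ is the image of $\iota_*$. So the claim holds.

By adjoining finitely many lattices from Example~\ref{eg: dislocation} to $N_0$, we obtain a dense lattice $N$ with $[\tau_N]=[E]$. Then $E\cong E_N$ by (E1), and Proposition~\ref{prop: lattice} gives a Cartan subalgebra.
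\end{proof}

For the converse we need to understand the decomposition of $M$ near a fibre of dimension two.

\begin{lemma} \label{lem: tori}
Suppose that an extension over a closed oriented $3$-manifold $M$ has a model of rank two. Let $W$ be the union of the fibres $X_y$ with $\rank H_y=2$. Then $W$ is open, and the components of these $X_y$ are the fibres of a locally trivial $\T^2$-bundle from $W$ onto a $1$-manifold without boundary.
\end{lemma}

\begin{proof}
Let $S$ be a component of such a fibre $X_y$, and let $\Gamma$ be the quotient of $H_y$ by its torsion subgroup. Then $S\cong\widehat\Gamma$, and continuity of \v{C}ech cohomology gives $H^2(S;\Z)\cong\bigwedge^2\Gamma$, which has rank one. By duality, $H^2(S;\Z)\cong H_1(M,M\setminus S;\Z)$. In the exact sequence
\[
H_1(M;\Z)\to H_1(M,M\setminus S;\Z)\to\widetilde H_0(M\setminus S;\Z),
\]
the first group is finitely generated and the last is free. Hence $\bigwedge^2\Gamma$ is finitely generated. If $\Gamma$ were not finitely generated, it would be a strictly increasing union of copies of $\Z^2$, and $\bigwedge^2\Gamma$ would be a strictly increasing union of copies of $\Z$. So $\Gamma\cong\Z^2$, and $S$ is a torus.

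Now fix $x_0\in W$, and let $y_0\coloneqq\pi(x_0)$. Choose local sections $\varsigma_1,\varsigma_2$ of $\Sigma$ on an open neighbourhood $V$ of $y_0$, such that their images $h_1,h_2$ in $H$ form a basis of $H_{y_0}$ modulo torsion. Since $Y=\pi(M)$ is locally connected, we may take $V$ connected. The unit space is clopen in $H$, so each relation $kh_1(y)+lh_2(y)=0$ holds everywhere or nowhere on $V$. Hence $h_1(y)$ and $h_2(y)$ are independent for all $y\in V$. Thus $\pi^{-1}(V)\subseteq W$, and $W$ is open.

For $a\in\R^2$ and $y\in V$, let $\ell_{a,y}\colon H_y\to\R$ be the unique homomorphism taking $h_i(y)$ to $a_i$. Define an action of $\R^2$ on $\pi^{-1}(V)$ by $a\cdot x\coloneqq\exp(2\pi i\,\ell_{a,y})\,x$ for $x\in X_y$. Its orbits are the components of the fibres. If $h$ is a local section of $H$, then $\ell_{a,y}(h(y))$ is a rational linear combination of $a_1$ and $a_2$ with locally constant coefficients. So the action is continuous, as we see by composing it with the functions \eqref{eq: generators}.

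Define $z\colon\pi^{-1}(V)\to\T^2$ by $z(x)\coloneqq(x(\varsigma_1(y)),x(\varsigma_2(y)))$ for $x\in X_y$. This map is continuous and equivariant. It restricts to a finite covering on each orbit, and to a homeomorphism on the orbit of $x_0$. Let $T\coloneqq z^{-1}(z(x_0))$. By equivariance,
\begin{equation} \label{eq: chart}
(-\tfrac12,\tfrac12)^2\times T\to M,\qquad(a,t)\mapsto a\cdot t,
\end{equation}
is a homeomorphism onto an open set.

We claim that $T$ is a $1$-manifold. By \eqref{eq: chart}, it is locally path connected and has no isolated points. By invariance of domain, each arc in $T$ becomes an open subset of $T$ when its endpoints are removed. Fix $t\in T$, and an arc $I$ with endpoint $t$. Since $M$ has no boundary, $I$ is not a neighbourhood of $t$. So there is an arc that starts outside $I$, ends at $t$, and avoids the other endpoint of $I$. It cannot first meet $I$ at an interior point of $I$, so it first meets $I$ at $t$. Hence $t$ is an interior point of an arc, and the claim holds.

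The subgroup $\Z^2$ acts on $T$ with finite orbits, and it fixes $x_0$. Each element of $\R^2$ preserves the orientation of $\pi^{-1}(V)$, so \eqref{eq: chart} shows that $\Z^2$ preserves an orientation of the component $T_0$ of $x_0$ in $T$. An orientation-preserving homeomorphism of a line or circle that has a fixed point and finite orbits is the identity. So $\Z^2$ acts trivially on $T_0$, and the action gives an open embedding $(\R^2/\Z^2)\times T_0\to W$ whose slices are components of fibres of $\pi$. These embeddings are the required local trivialisations. The base is Hausdorff because disjoint compact tori have disjoint product neighbourhoods.
\end{proof}

It remains to prove that the topological condition is necessary.

\begin{proof}[Proof of Theorem~\ref{thm: main}, \textup{(a)}$\implies$\textup{(b)}$\implies$\textup{(c)}]
The first implication is Renault's theorem. Suppose that $E$ has a model. Since the degree is nonzero, Proposition~\ref{prop: rank} shows that the model has rank at least two.

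First suppose that $\rank H_y\ge3$ for some $y$. A component $S$ of $X_y$ then has interior points in $M$. Since $S$ is homogeneous, it is a closed $3$-manifold, and so $S=M$ by invariance of domain. Hence $M$ is a compact connected abelian group whose dual $H^1(M;\Z)$ is finitely generated; that is, $M\cong\T^3$. The index is a homomorphism from the character group $\Z^3$ to $\Z$, and so its kernel contains a primitive character. This character is a torus fibration of index zero.

Now suppose that the rank is two. Let $W_0$ be a component of the open set $W$ from Lemma~\ref{lem: tori}. It is a torus bundle over a circle or over an open interval. In the first case, $W_0$ is compact and open, so $W_0=M$, and we have a torus fibration $f\colon M\to\T$. This function is constant on the components of the fibres of $\pi$, and so $\ind(f)=0$ by Corollary~\ref{cor: components}.

In the second case, we identify $W_0$ with $(0,1)\times\T^2$, and write $S_t\coloneqq\{t\}\times\T^2$. The frontier of $W_0$ is disjoint from $W$, and it is the union of the limit sets $Z_0$ and $Z_1$ of the two ends. We claim that $Z_0$ lies in a single fibre of $\pi$. Fix $x\in Z_0$, and let $y\coloneqq\pi(x)$, so that $\dim X_y\le1$. Choose $t_j\to0$ and points of $S_{t_j}$ converging to $x$. Since $\pi$ is constant on each $S_t$, we have $\pi(S_{t_j})\to y$. Suppose that there is a point $x'\in Z_0\setminus X_y$. The open set $M\setminus X_y$ is connected, so it contains a compact connected set $P$ that meets $S_{1/2}$ and is a neighbourhood of $x'$. Since $y\notin\pi(P)$, the set $P$ misses $S_{t_j}$ for all large $j$. Since $x'\in Z_0$, it meets $S_t$ for arbitrarily small $t$. So we can find
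\[
t_k<t<t_j<\tfrac12\quad\text{with}\quad P\cap S_t\ne\emptyset\quad\text{and}\quad P\cap(S_{t_k}\cup S_{t_j})=\emptyset.
\]
Then $P$ meets both the compact set $[t_k,t_j]\times\T^2$ and its complement, but not its frontier. This contradicts the connectedness of $P$, and proves the claim. The same argument applies to $Z_1$.

The frontier $Z\coloneqq Z_0\cup Z_1$ therefore has dimension at most one. So $M\setminus Z$ is connected, and it equals its nonempty clopen subset $W_0$. Since $Z$ is nowhere dense and separates no open ball, we can subdivide any loop in $M$ and move its pieces off $Z$ inside coordinate balls. Hence $\pi_1(W_0)=\Z^2$ surjects onto $\pi_1(M)$. An abelian fundamental group of a closed orientable $3$-manifold is cyclic or $\Z^3$ \cite[Chapter~9]{Hempel}, so $\pi_1(M)$ is cyclic. By the prime decomposition and Perelman's geometrisation theorem, a closed orientable $3$-manifold with cyclic fundamental group is a lens space in our sense (see \cite[Chapter~1]{AFW}).
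\end{proof}

\begin{remark}
Two questions remain open. In degree zero, Proposition~\ref{prop: rank} permits models of rank one, and we do not know which classes in $H_1(M;\Z)$ they realise. In dimension $2n-1\ge5$, it shows that a model for an extension of nonzero degree has rank at least $n$, and Corollary~\ref{cor: volume} excludes many manifolds. A classification there would require a replacement for Lemma~\ref{lem: tori}, whose proof uses that the tori have codimension one.
\end{remark}

\end{document}
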